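# The Phaseless Rank of Random Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phaseless rank of a nonnegative matrix is the smallest rank that can be obtained by attaching phases to its entries. For almost every $n\times n$ matrix, a parameter count bounds it from below by about $(1-1/\sqrt2)n\approx0.293\,n$, whereas the known constructions stop at $n/2$. We show that the parameter count is asymptotically exact for the moduli of an i.i.d. complex Gaussian matrix, for every aspect ratio. The same rank is achieved by every nonnegative matrix within a dimension-free root-mean-square distance of the all-ones matrix. We also give an explicit upper bound for arbitrary positive i.i.d. entries of finite variance. The proof constructs a matrix martingale that stays near the low-rank matrices while each entry moves to a prescribed circle. A fixed-point argument then removes the remaining error.

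## I. Introduction

The *phaseless rank* of a nonnegative $n\times m$ matrix $A$ is
$$\operatorname{rank}_\theta(A)=\min\{\operatorname{rank}B:\ B\in\mathbb C^{n\times m},\ |B_{ij}|=A_{ij}\ \text{for all } i,j\}.$$
It describes what magnitude measurements alone reveal about rank. Its study goes back to Camion and Hoffman [1]. It also yields upper bounds on the complex positive semidefinite rank, and its sublevel sets are the amoebas of determinantal varieties [2].

A basic problem, studied by Goucha and Gouveia [2], is to determine the phaseless rank of a typical matrix. Requiring rank at most $k$ imposes $2(n-k)(m-k)$ real equations on about $nm$ phases. For square matrices, this suggests $k\approx(1-1/\sqrt2)n$.

One might expect a dimension computation to decide the matter. The equations are, however, real, and they can have no solution on an open set of matrices. For example, every strictly diagonally dominant matrix has full phaseless rank. Dimensions therefore do not determine the behavior of a random matrix.

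*Contributions:* We prove that an $n\times n$ matrix with i.i.d. Rayleigh entries has phaseless rank $(1-1/\sqrt2+o(1))n$, and we obtain the corresponding value for rectangular matrices (Theorem 1). For general i.i.d. entries $a$, we prove an upper bound in which the number of phases is discounted by the factor $(\mathbb Ea)^2/\mathbb Ea^2$ (Theorem 2). This bound is stable under arbitrary perturbations of small root-mean-square size, which gives the statement about the all-ones matrix. Both results follow from a sufficient condition that involves only a planar martingale (Theorem 3).

*Previous related work:* Square matrices of full phaseless rank are characterized in [1], and the rectangular case is treated in [2]. It is also shown in [2] that the smallest phaseless rank occurring on an open set lies between the parameter count and $\lceil (n+1)/2\rceil$. We know of no earlier upper bound below $n/2$ for random matrices. A general formula for the dimension of an amoeba is given in [3]. The complexity of the analogous problem with signs in place of phases is analyzed in [4].

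Several of our techniques have precedents. Random walks that respect a set of constraints are used in discrepancy theory in [5]. Constructions by small martingale increments were developed for spin glasses in [6], [7], and were related to stochastic control for Gaussian linear constraints in [8], [9]. Our constraint set, by contrast, is deterministic and curved. The martingale used for Rayleigh entries is Eldan's stochastic localization [10], in the filtering form of [11]. Lemma 4 establishes asymptotic freeness in the sense of [12], and the alternation of centered operators in Lemma 5 parallels orthogonal approximate message passing [13].

*Organization of the paper:* Section II states the results. Section III constructs the planar martingales, and Section IV develops the operator calculus that lifts them to matrices. An approximate solution is obtained in Section V and made exact in Section VI. Section VII concludes. Standard tools and a Bessel function inequality are collected in the Appendix.

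*Notation:* Matrices are $n\times m$ with $n\le m$, and limits refer to $n\to\infty$ with $n/m\to\beta\in(0,1]$. "With high probability" (w.h.p.) means with probability tending to one. We identify $\mathbb C$ with $\mathbb R^2$ and index entries by $e=(i,j)$. The entrywise product and modulus are $X\circ Y$ and $|X|$. We set
$$\langle X,Y\rangle=\frac{\operatorname{Re}\operatorname{tr}(X^HY)}{nm},\qquad \|X\|=\langle X,X\rangle^{1/2},$$
and write $\|X\|_F$ and $\|X\|_{\rm op}$ for the Frobenius and operator norms. A *standard Gaussian* scalar or matrix has i.i.d. $\mathcal N(0,1)$ real and imaginary parts.

For a matrix $B$, the eigenvalues of $BB^H/m$ are $\lambda_1,\dots,\lambda_n$, and we put $\lambda_j=0$ for $n<j\le m$. The matrix $[X]_K$ is obtained from $X$ by truncating its singular values at $K\sqrt m$. The map $X\mapsto[X]_K$ is the projection onto a convex set, hence 1-Lipschitz, and
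$$\operatorname{rank}(X-[X]_K)\le n\|X\|^2/K^2. \tag{1}$$
Constants $C,c>0$ never depend on $n$.

## II. Main Results

For $\kappa\in(0,1]$, let $r_\kappa\in(0,1)$ be the solution of
$$2(1-r)(1-\beta r)=\kappa .$$
For square matrices, $r_\kappa=1-\sqrt{\kappa/2}$. We first recall the lower bound.

**Lemma 1** ([2])**.** *If $A$ has a density, then $k=\operatorname{rank}_\theta(A)$ satisfies $2(n-k)(m-k)\le(n-1)(m-1)$ almost surely. In particular, $k\ge(r_1-o(1))n$.*

*Proof:* The complex matrices of rank at most $k$ without zero entries form a semialgebraic set of real dimension $2k(n+m-k)$. The map $B\mapsto|B|$ is constant on the orbits of row and column phase changes, which have dimension $n+m-1$. Its image is therefore a null set unless $2k(n+m-k)-(n+m-1)\ge nm$. This is the stated inequality. ∎

**Theorem 1.** *Let $A=|G|$, where $G$ is a standard Gaussian matrix. For every $\varepsilon>0$ there is $c>0$ such that, for large $n$,*
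$$\mathbb P\big\{|\operatorname{rank}_\theta(A)-r_1n|>\varepsilon n\big\}\le e^{-cn^2}.$$

**Theorem 2.** *Let the entries of $A$ be i.i.d. copies of $a>0$ with $\mathbb Ea^2<\infty$, and let $\kappa=(\mathbb Ea)^2/\mathbb Ea^2$. For every $\varepsilon>0$ there is $\eta>0$ such that, w.h.p.,*
$$\operatorname{rank}_\theta(A')\le(r_\kappa+\varepsilon)n\quad\text{for all nonnegative }A'\text{ with }\|A'-A\|\le\eta. \tag{2}$$

For $a\equiv1$, Theorem 2 is a deterministic statement about all matrices near the all-ones matrix, and its constant $r_1$ is optimal by Lemma 1.

To state the sufficient condition, we normalize $\mathbb Ea^2=1$ and write $a=F(y)$, where $y$ is the modulus of a standard Gaussian scalar. Every law can be represented in this way. The Rayleigh law corresponds to $F(y)=y/\sqrt2$.

**Definition.** We call $F$ *$\kappa$-attainable* if, for every $\eta>0$, there are $T>0$ and a bounded Lipschitz map $\Gamma$ from $[0,\infty)\times\mathbb R^2$ to the real symmetric $2\times2$ matrices with the following properties. First, $\Gamma(y,Oz)=O\Gamma(y,z)O^T$ for all orthogonal $O$. Second, the solution of
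$$dZ_t=\Gamma_t\,dW_t,\qquad \Gamma_t=\Gamma(y,Z_t),\qquad Z_0=0,$$
driven by a planar Brownian motion independent of $y$, satisfies $\mathbb E(|Z_T|-a)^2\le\eta^2$ and
$$\mathbb E\operatorname{tr}\Gamma_t>0,\qquad(\mathbb E\operatorname{tr}\Gamma_t)^2\ge\kappa\,\mathbb E\operatorname{tr}\Gamma_t^2,\qquad 0\le t\le T. \tag{3}$$

**Theorem 3.** *Let the entries of $A$ be i.i.d. copies of $a=F(y)>0$, where $F$ is $\kappa$-attainable. Then for every $\varepsilon>0$ there is $\eta>0$ such that (2) holds w.h.p. If $F$ is Lipschitz, the failure probability is at most $e^{-cn^2}$ for large $n$.*

Since $r_\kappa$ is continuous in $\kappa$, Theorems 1 and 2 follow from Theorem 3, Lemma 1, and the two lemmas of the next section.

## III. Planar Martingales

### A. General Laws

For $b>0$, fix a Lipschitz function $\chi$ with values in $[0,1]$ that vanishes on $[0,b/2]$ and equals 1 on $[b,\infty)$. Define the symmetric traceless real-linear map
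$$D_b(z):\ x\mapsto-\chi(|z|)\,(z/|z|)^2\,\bar x. \tag{4}$$
For $|z|\ge b$, it fixes the tangential direction $\mathrm iz$ and reverses the radial direction $z$.

**Lemma 2.** *Every $F$ is $\kappa$-attainable for all $\kappa<(\mathbb Ea)^2$.*

*Proof:* Let $\Gamma^{(1)}(z)=(I+D_b(z))/\sqrt{2+2\chi(|z|)^2}$. Its trace is at least 1, the trace of its square is 1, and $|\Gamma^{(1)}(z)z|\le b$. If $dU=\Gamma^{(1)}(U)\,dW$ and $U_0=0$, then $|U_t|^2-t$ is a martingale with quadratic variation at most $4b^2t$. Hence $\mathbb E(|U_1|-1)^2\le4b^2$.

Approximate $a$ in $L^2$ by a Lipschitz function $\tilde a$ of $y$ that is bounded above and away from zero. Now take $T=1$, $\Gamma(y,z)=\tilde a\,\Gamma^{(1)}(z/\tilde a)$, and $b$ small. ∎

### B. The Rayleigh Law

For Rayleigh entries, Lemma 2 gives only $\kappa<\pi/4$. Reaching $\kappa=1$ requires radial motion as well.

**Lemma 3.** *$F(y)=y/\sqrt2$ is $\kappa$-attainable for all $\kappa<1$.*

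*Proof:* Given $a$, let $X$ be uniform on the circle of radius $a$. Observe $Y_t=tX+W'_t$, where $W'$ is an independent planar Brownian motion. Let $Z_t$ and $\Gamma_t$ be the conditional mean and covariance of $X$ given $a$ and the observations up to time $t$. The filtering equation [11] reads $dZ_t=\Gamma_t\,dW_t$, where the innovation process $W$ is a Brownian motion independent of $a$.

Write $R=I_1/I_0$ for the ratio of modified Bessel functions, and put $u=a|Y_t|$. The conditional law of $X$ is a von Mises law. Thus $|Z_t|=aR(u)$, and $\Gamma_t$ has tangential eigenvalue $a^2R(u)/u$ and radial eigenvalue $a^2R'(u)$.

It follows that $\Gamma_t=a^2\Gamma^{(1)}(Z_t/a)$ for a fixed map $\Gamma^{(1)}$ that is smooth on the open unit disc. As $u\to\infty$, we have $R\to1$, $R'\sim1/(2u^2)$, and $R''=O(u^{-3})$ [14, §10.40]. Both eigenvalues therefore vanish at the boundary and have bounded derivatives with respect to $R$. Extended by zero, $\Gamma^{(1)}$ is Lipschitz on $\mathbb R^2$.

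Let $\mu(t)=\mathbb E\operatorname{tr}\Gamma_t=\mathbb E(a^2-|Z_t|^2)>0$. Then $\mu'=-\mathbb E\operatorname{tr}\Gamma_t^2\le-\mu^2/2$, so $\mathbb E(a-|Z_T|)^2\le\mu(T)\to0$ as $T\to\infty$. We shall prove
$$\mu'+\mu^2\ge0, \tag{5}$$
which is (3) with $\kappa=1$.

Put $\tau=a^2t$. Given $a$, the variable $u$ has the Rice density $(u/\tau)e^{-\tau/2-u^2/(2\tau)}I_0(u)$. Define $H$ by $H(u^2/4)=2I_0(u)R'(u)$, and let $E_1,E_2,E_3$ be independent exponential variables of mean 1. Using $\int_0^\infty I_1(u)e^{-u^2/(2\tau)}du=e^{\tau/2}-1$, we obtain
$$t\,\mathbb E[\operatorname{tr}\Gamma_t\mid a]=1-e^{-\tau/2}+\tfrac{\tau}{2}e^{-\tau/2}\,\mathbb E_{E_1}H(\tau E_1/2).$$
Since $\tau$ is exponential with mean $t$, averaging over $\tau$ gives
$$\mu(t)=\frac1{2+t}+\frac{2N(x)}{(2+t)^2},\qquad x=\frac t{2+t},\qquad N(x)=\mathbb EH(x\zeta),$$
where $\zeta=E_1(E_2+E_3)$. Differentiation yields
$$\mu'+\mu^2=\frac{4\,\big(N'(x)+N(x)^2\big)}{(2+t)^4}.$$

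Lemma 9 in the Appendix states that $H(0)=1$ and $H'(z)\ge-1/(2+3z)$. Both $H(z)$ and $H'(z)$ are $O(e^{2\sqrt z})$, so we may differentiate $N$ under the expectation for $x<1$. The function $\zeta/(2+3x\zeta)$ is concave in $\zeta$, and $\mathbb E\zeta=2$. By Jensen's inequality,
$$N'(x)\ge-\frac1{1+3x}\ge-\frac1{(1+x)^2},\qquad0\le x<1.$$
Integrating from $N(0)=1$ gives $N(x)\ge1/(1+x)$. Hence $N'+N^2\ge0$, which proves (5).

Finally, fix $T$ and replace $a$ by $\min(a,a_0)$. This makes $\Gamma$ bounded and Lipschitz in $(y,z)$. Since $\operatorname{tr}\Gamma_t\le a^2$ and $\mathbb Ea^4<\infty$, the expectations in the Definition converge as $a_0\to\infty$, uniformly on $[0,T]$. This proves the claim for every $\kappa<1$. ∎

## IV. Equivariant Random Operators

From now on, all random objects are functions of a list of independent standard Gaussian matrices, whose length does not depend on $n$. We call this list the *data* and equip it with the Frobenius norm.

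Consider the group generated by row and column permutations, multiplication of a row or a column by a phase, and entrywise conjugation. It acts orthogonally on $\mathbb C^{n\times m}$, and its simultaneous action preserves the law of the data. A function of the data is *equivariant* if it commutes with this action. On real-linear operators $\mathcal W$ of $\mathbb C^{n\times m}$, the group acts by conjugation. We write $\mathcal W_{ee'}$ for the real $2\times2$ blocks of $\mathcal W$.

We use three classes of equivariant objects:

- A matrix is *regular* if it is $C$-Lipschitz in Frobenius norm.
- An operator is *local* if it has norm at most $C$, is block diagonal, and the vector of its blocks is $C$-Lipschitz in Euclidean norm.
- An operator is *global* if it has norm at most $C$ and is $Cn^{-1/2}$-Lipschitz in operator norm.

The local operators form a unital algebra closed under adjoints, and so do the global operators. Set $\varphi(\mathcal W)=\mathbb E\operatorname{Tr}\mathcal W/(2nm)$. Every bounded equivariant operator satisfies
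$$\mathbb E\mathcal W=\varphi(\mathcal W)\,I. \tag{6}$$
Indeed, $\mathbb E\mathcal W$ commutes with the group. Sign changes make it block diagonal, phases and conjugation make its blocks real scalars, and permutations make these scalars equal.

An operator is *centered* if $\varphi(\mathcal W)=0$. A *word* is a nonempty product of centered operators that alternate between local and global. We call $\mathcal W$ *negligible* if $\max_{e,e'}\|\mathcal W_{ee'}\|$ has $L^p$ norm $O(n^{-1/2+\iota})$ for all $p<\infty$ and $\iota>0$.

**Lemma 4.** *Every word with a global factor is negligible. Consequently, $\varphi(\mathcal W)\to0$ for every word $\mathcal W$.*

*Proof:* We use induction on the number $l$ of global factors. Multiplication by a local operator preserves negligibility. We may therefore take $\mathcal W=\mathcal S_1\mathcal D_1\cdots\mathcal D_{l-1}\mathcal S_l$, with the $\mathcal S_j$ global and the $\mathcal D_j$ local.

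Differentiate a real matrix element of $\mathcal W$ in a unit direction of the data. If the derivative falls on some $\mathcal S_j$, the term is $O(n^{-1/2})$. If it falls on $\mathcal D_j$, the Cauchy–Schwarz inequality bounds the term by
$$C\max_{e,e'}\|(\mathcal S_1\mathcal D_1\cdots\mathcal S_j)_{ee'}\|\Big(\sum_e\|(\dot{\mathcal D}_j)_{ee}\|^2\Big)^{1/2}.$$
The last factor is bounded, and the induction hypothesis controls the maximum. By Theorem 4(a), every matrix element of $\mathcal W-\mathbb E\mathcal W$ has $L^p$ norm $O(n^{-1/2+\iota})$. There are $O(n^4)$ elements and $p$ is arbitrary, so $\mathcal W-\mathbb E\mathcal W$ is negligible.

By (6), it remains to bound $\varphi(\mathcal W)$. It vanishes for $l=1$. For $l\ge2$, write $\mathcal S_l\mathcal S_1=\mathcal S'+\varphi(\mathcal S_l\mathcal S_1)I$. Cyclicity of the trace gives
$$\varphi(\mathcal W)=\varphi(\mathcal S'\mathcal D_1\cdots\mathcal D_{l-1})+\varphi(\mathcal S_l\mathcal S_1)\,\varphi(\mathcal D_1\cdots\mathcal D_{l-1}).$$
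Each word on the right is either negligible by induction or a single centered local operator. ∎

The next lemma produces an operator that has, approximately, both a prescribed local left factor and a prescribed global left factor.

**Lemma 5.** *Let $\mathcal S$ be global and $\mathcal D$ local, both centered and self-adjoint. For an integer $J\ge1$, put $s=\varphi(\mathcal S^2)$, $d=\varphi(\mathcal D^2)$, $\sigma=\sum_{j=0}^{J-1}(sd)^j$, and*
$$\mathcal X=\sum_{j=0}^{J-1}(\mathcal S\mathcal D)^j(I+\mathcal S),\qquad\mathcal Y=\sum_{j=0}^{J-1}(\mathcal D\mathcal S)^j(I+\mathcal D).$$
*Then:*

1. $(I+\mathcal D)\mathcal X-(I+\mathcal S)\mathcal Y=(\mathcal D\mathcal S)^J-(\mathcal S\mathcal D)^J$.
2. $\varphi(\mathcal W\mathcal W^*)=(sd)^J+o(1)$ *for $\mathcal W=(\mathcal D\mathcal S)^J$ and for $\mathcal W=(\mathcal S\mathcal D)^J$.*
3. $\mathcal X\mathcal X^*-(1+s)\sigma I$ *is negligible.*
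4. $\varphi(\mathcal T\mathcal Y\mathcal Y^*)=(1+d)\sigma\,\varphi(\mathcal T)+o(1)$ *for every global $\mathcal T$.*

*Proof:* Each product on the left of 1) contains every alternating monomial of length less than $2J$ exactly once, and one monomial of length $2J$. This proves 1).

Consider two monomials $\mathcal A_1\cdots\mathcal A_p$ and $\mathcal A_1\cdots\mathcal A_{p'}$ from the same alternating sequence, and form $\mathcal A_1\cdots\mathcal A_p\mathcal A_{p'}\cdots\mathcal A_1$. Whenever the two middle factors coincide, split their square into its mean and its centered part, and repeat with the term containing the mean. The result is $\delta_{pp'}\prod_{j\le p}\varphi(\mathcal A_j^2)\,I$ plus a bounded linear combination of words. Each of these words contains a factor of the same type as $\mathcal A_1$. Lemma 4 now gives 2) and 3).

For 4), let $\mathcal W$ be a word with a local factor. By cyclicity, we can absorb any global end factors of $\mathcal W$ into $\mathcal T$. Splitting the resulting global operator into its mean and its centered part leaves two words. Hence $\varphi(\mathcal T\mathcal W)\to0$. ∎

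## V. An Approximate Solution

Let $F$ be $\kappa$-attainable. Take $A_e=F(y_e)$, where $(y_e)$ is the modulus of one of the data matrices. Fix $r\in(r_\kappa,1)$. Then fix $\kappa'<\kappa$ and $0<\varepsilon<\min(r,1-r)/2$ such that
$$p_0:=(1-r+\varepsilon)(1-\beta(r-\varepsilon))<\kappa'/2.$$

### A. Tangent Directions and Spectral Statistics

Given $\xi>0$, fix a smooth function $p$ with values in $[0,1]$ that equals 1 on $[0,\xi]$ and 0 on $[2\xi,\infty)$. For a regular matrix $B$, define
$$\mathcal P X=X-p(BB^H/m)\,X\,p(B^HB/m).$$
In the singular bases of $B$, this operator multiplies entry $(i,j)$ by $1-p(\lambda_i)p(\lambda_j)$. It is a smoothed projection onto the tangent space of the low-rank matrices. Apply Theorem 4(d) to the Hermitian dilation of $B$. It shows that the two matrices multiplying $X$ are $O(n^{-1/2})$-Lipschitz in Frobenius norm. In particular, $\mathcal P$ is global.

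Let $\nu$ be the expected empirical distribution of $\lambda_1,\dots,\lambda_n$. Empirical averages of Lipschitz functions of $\sqrt{\lambda_i}$ are $O(1/n)$-Lipschitz in the data, so they concentrate around their means. Therefore $\nu([2\xi,\infty))\ge r-\varepsilon-o(1)$ implies $\varphi(\mathcal P)\ge1-p_0-o(1)>1/2$.

Put $\mathcal S=\mathcal P/\varphi(\mathcal P)-I$. Since $0\le\mathcal P\le I$, we have $\varphi(\mathcal S^2)\le1/\varphi(\mathcal P)-1$. Under the preceding condition on $\nu$, it follows that for large $n$
$$\varphi(\mathcal S^2)\,(2/\kappa'-1)\le q<1, \tag{7}$$
where $q$ depends only on $p_0$ and $\kappa'$.

**Lemma 6.** *Let $\mathcal W$ be a polynomial with bounded coefficients in $\mathcal P$ and local operators. Let $G$ be a data matrix on which none of these operators depends. Then $\mathbb E\|\mathcal WG\|_{\rm op}^4=O(n^2)$. Moreover, for every $\iota>0$ there is a regular matrix $V$ with $\mathbb E\|V-\mathcal WG\|^2\le\iota^2$ for all $n$.*

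*Proof:* It suffices to treat a monomial, whose factors we apply to $G$ one at a time. Given the other data, each intermediate matrix is a centered Gaussian vector with covariance at most $CI$. Adding an independent Gaussian vector turns it into $\sqrt C$ times a standard Gaussian matrix. By Jensen's inequality, its entries have bounded fourth moments and its operator norm has fourth moment $O(n^2)$.

Now truncate the moduli of the entries at $K$ before each local factor, and apply $[\,\cdot\,]_K$ before each factor $\mathcal P$. By the product rule, the result is regular. The truncations are 1-Lipschitz and the factors are bounded. The moment bounds thus show that the mean-square error is $O(K^{-2})$, uniformly in $n$. ∎

We shall track the statistics $\Lambda_f(B)=\frac1n\sum_{i\le n}f(\lambda_i)$ for two kinds of functions. The first is $f_v(\lambda)=\log(1+\lambda/v)$ with $0<v<1$. The second is a smooth nondecreasing function $f_0$ with $f_0(0)=0$ and $f_0=1$ on $[\xi,\infty)$.

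In both cases, $g(x)=f(x^2)$ is Lipschitz, and $g''$ is the Fourier transform of a function that is integrable against $1+|t|$. Hence $\Lambda_f$ is $C$-Lipschitz for the norm $\|\cdot\|$. Duhamel's formula, applied to the Hermitian dilation, shows that its Hessian $\mathcal T_f$ with respect to $\langle\cdot,\cdot\rangle$ satisfies, in operator norm,
$$\|\mathcal T_f(B)\|\le C,\qquad\|\mathcal T_f(B)-\mathcal T_f(B')\|\le C\|B-B'\|_{\rm op}/\sqrt m. \tag{8}$$
Thus $\mathcal T_f(B)$ is global whenever $B$ is regular.

Let $\psi(\lambda)=\lambda f'(\lambda)$, and let square brackets denote divided differences. In the singular bases of $B$, second-order perturbation theory gives
$$\frac{nm}2\langle X,\mathcal T_fX\rangle=\sum_{i\le n,\,j\le m}f'(\lambda_i)|X_{ij}|^2+\frac12\sum_{i,j\le n}f'[\lambda_i,\lambda_j]\,\Big|\sqrt{\lambda_j}\,X_{ij}+\sqrt{\lambda_i}\,\bar X_{ji}\Big|^2 .$$
For an independent standard Gaussian matrix $G$, the products $G_{ij}G_{ji}$ have mean zero. Therefore
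$$\tfrac12\mathbb E_G\langle\mathcal PG,\mathcal T_f\mathcal PG\rangle=2Q_f(B),\qquad Q_f(B):=\frac1{nm}\sum_{i\le n,\,j\le m}\psi[\lambda_i,\lambda_j]\big(1-p(\lambda_i)p(\lambda_j)\big)^2. \tag{9}$$

The following signs will control the rank:
$$Q_{f_0}\le0,\qquad Q_{f_v}\ge0. \tag{10}$$
For $f_0$, a nonzero term requires $\max(\lambda_i,\lambda_j)>\xi$. The function $\psi$ then vanishes at the larger argument and is nonnegative at the smaller one. For $f_v$, we have $\psi[\lambda,\lambda']=v/((v+\lambda)(v+\lambda'))$.

### B. The Matrix Martingale

**Proposition 1.** *There is $w\in(0,1)$, depending only on $r$ and $\varepsilon$, with the following property. For every $\eta\in(0,1/10)$, there are $0<\xi\le\min(\eta^2,w/2)$ and a regular matrix $B$ such that $\mathbb E\||B|-A\|^2\le\eta^2$ for large $n$ and, w.h.p.,*
$$\#\{i:\lambda_i\ge w\}\ge(r-\varepsilon)n,\qquad\#\{i:\lambda_i>\xi\}\le(r+\varepsilon)n. \tag{11}$$

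*Proof:* Choose $w$ so small that
$$6+\sqrt{8(\log(1/w)+5)/(1-r)}\le\tfrac\varepsilon2\log(1/w). \tag{12}$$
Put $\iota=\min(\varepsilon/2,\,1/\log(1/w))$, and take $\Gamma$ and $T$ from the Definition with accuracy $\eta/2$. The remaining parameters are chosen in the order $\theta$, $\xi$, $J$, and $h=T/L$ with $L$ an integer. None of them depends on $n$. Terms $o(1)$ may depend on all of them.

*Step 1: Construction.* Let $G_0,\dots,G_L$ be new data matrices. Start from the regular matrix
$$B_0=\theta\,(G_0-[G_0]_{K_0}).$$
Here $K_0$ is chosen, by the Marchenko–Pastur law, so that the limiting distribution of the eigenvalues of $B_0B_0^H/m$ has mass $r$ on $(0,\infty)$.

Given a regular $B_l$, let $\mathcal P_l$ and $\nu_l$ be as in Section V-A. Let $\mathcal G_l$ be the local operator with blocks $\Gamma(y_e,(B_l)_e)$. Apply Lemma 5 to
$$\mathcal S=\mathcal P_l/\varphi(\mathcal P_l)-I,\qquad\mathcal D=\mathcal G_l/\varphi(\mathcal G_l)-I,$$
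and set
$$\Delta_l=\sqrt{\frac h{(1+s)\sigma}}\;\mathcal G_l\mathcal XG_{l+1}.$$
By Lemma 6, there is a regular $B_{l+1}$ with $\mathbb E\|B_{l+1}-B_l-\Delta_l\|^2\le h^4$.

Let $\gamma=\frac14\min_{t\le T}\mathbb E\operatorname{tr}\Gamma_t>0$. We prove by induction on $l$ that, for large $n$,
$$\varphi(\mathcal G_l)\ge\gamma,\qquad\frac{\varphi(\mathcal G_l^2)}{\varphi(\mathcal G_l)^2}\le\frac2{\kappa'},\qquad\nu_l([2\xi,\infty))\ge r-\iota. \tag{13}$$
These bounds make step $l$ well defined, and they bound the norms of $\mathcal S$ and $\mathcal D$ independently of $l$ and $h$. By (7), they also give $sd\le q$. In Steps 2 and 3, we assume (13) for all indices below $l$ and deduce it for $l$.

*Step 2: The entries.* Fix $e$. By equivariance, all entries have the same law. At each earlier step $k$, the variable $(\mathcal XG_{k+1})_e$ is, given the past, a centered Gaussian vector with covariance $(\mathcal X\mathcal X^*)_{ee}$. By part 3) of Lemma 5, on an enlarged probability space we can write
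$$(B_{k+1})_e=(B_k)_e+\Gamma(y_e,(B_k)_e)\,(W_{(k+1)h}-W_{kh})+\mathrm{err}_k .$$
Here $W$ is a planar Brownian motion independent of $y_e$ and $B_0$, its increments are independent of the past, and $\|\mathrm{err}_k\|_{L^2}\le h^2+o(1)$. This is a perturbed Euler scheme for $Z$. The Itô isometry and Gronwall's inequality give
$$\mathbb E|(B_l)_e-Z_{lh}|^2\le C(\theta^2+h)+o(1), \tag{14}$$
where $C$ depends only on $\Gamma$ and $T$.

Note that $2\varphi(\mathcal G_l^j)=\mathbb E\operatorname{tr}\Gamma(y_e,(B_l)_e)^j$ for $j=1,2$. For small $\theta$ and $h$, the first two bounds in (13) therefore follow from (3) and (14). So does $\int\lambda\,d\nu_l=\mathbb E\|B_l\|^2\le2$.

Since $f_v(\lambda)\le\log(1/v)\mathbf 1\{\lambda\ge2v\}+2+\lambda$, we obtain
$$\int f_v\,d\nu_l\le\nu_l([2v,\infty))\log(1/v)+4. \tag{15}$$

*Step 3: The singular values.* At step $k<l$, consider the tangent increment
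$$\Delta_k'=\sqrt{\frac h{(1+s)\sigma}}\;\frac{\varphi(\mathcal G_k)}{\varphi(\mathcal P_k)}\,\mathcal P_k\mathcal YG_{k+1}.$$
Parts 1)–3) of Lemma 5 give
$$\mathbb E\|\Delta_k\|^2\le Ch+o(1),\qquad\mathbb E\|\Delta_k-\Delta'_k\|^2\le Chq^J+o(1),$$
with $C$ independent of $J$ and $h$.

Expand $\Lambda_f(B_k+\Delta_k)$ to second order. The linear term has mean zero. By (8) and the moment bound in Lemma 6, the expected remainder is at most $C_Jh^{3/2}$ in absolute value. Replacing $\Delta_k$ by $\Delta'_k$ in the quadratic term costs at most $Chq^{J/2}+o(1)$.

We evaluate the resulting quadratic term by (9) and part 4) of Lemma 5, applied to the global operator $\mathcal P_k\mathcal T_f(B_k)\mathcal P_k$. This yields
$$\mathbb E\Lambda_f(B_{k+1})-\mathbb E\Lambda_f(B_k)=h\,c_k\,\mathbb EQ_f(B_k)+\mathrm{rem}_k,\qquad c_k=\frac{2\varphi(\mathcal G_k^2)}{\varphi(\mathcal P_k^2)}, \tag{16}$$
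where $|\mathrm{rem}_k|\le Chq^{J/2}+C_Jh^{3/2}+o(1)$. The constants $C$ and $C_J$ involve only operator norms and (8). The Lipschitz constants of the $B_k$, which depend on $h$, enter only through the terms $o(1)$.

The limit of $\nu_0$ has mass $r$ on $(0,\infty)$. We can thus choose $\xi\le\min(\eta^2,w/2)$ so small that, for large $n$,
$$\int f_\xi\,d\nu_0\ge(r-\iota)\log(1/\xi)+5 .$$
Next, choose $J$ large and then $h$ small, so that the bounds on $|\mathrm{rem}_k|$ add up to at most $\iota$ over $L$ steps, for each $f\in\{f_0,f_\xi,f_w\}$.

By (10) and (16), we have $\int f_\xi\,d\nu_l\ge\int f_\xi\,d\nu_0-\iota$. Together with (15), this gives the third bound in (13) and closes the induction.

In the same way, $\int f_0\,d\nu_l\le r+\iota+o(1)$. By concentration, every $B_l$ satisfies the second inequality in (11) w.h.p.

*Step 4: A lower bound independent of $\eta$.* By (14), for small $\theta$ and $h$,
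$$\sum_{l<L}hc_l\ge\sum_{l<L}2h\,\varphi(\mathcal G_l^2)\ge\mathbb E|Z_T|^2-\tfrac14\ge\tfrac12 .$$
Put $D=r\log(1/w)-\int f_w\,d\nu_L$. By (10) and (16), $\int f_w\,d\nu_l\le\int f_w\,d\nu_L+1$ for all $l$. Using (13) and $\iota\log(1/w)\le1$, we get
$$\int_{[2\xi,\infty)}\log\frac1{w+\lambda}\,d\nu_l\ge(r-\iota)\log(1/w)-\int f_w\,d\nu_l\ge D-2 .$$
The inequality $e^x\ge(x_+)^2$ and the Cauchy–Schwarz inequality then give
$$\int_{[2\xi,\infty)}\frac{d\nu_l}{w+\lambda}\ge(D-2)_+^2 .$$

In $Q_{f_w}$, keep only the terms with $\lambda_i\ge2\xi$ and $\lambda_j\le\xi$. Each is at least $1/(2(w+\lambda_i))$. By Step 3, w.h.p. at least $(1-r)m/2$ indices $j$ qualify. Summing (16) over all steps and using (15), we find
$$\frac{1-r}8(D-2)_+^2-1\le\int f_w\,d\nu_L\le\log(1/w)+4 .$$
By (15) and (12), it follows that
$$\nu_L([2w,\infty))\ge r-\frac{D+4}{\log(1/w)}\ge r-\frac\varepsilon2 .$$
Concentration gives the first inequality in (11) for $B=B_L$. The bound $\mathbb E\||B|-A\|^2\le\eta^2$ follows from (14), again for small $\theta$ and $h$. ∎

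## VI. An Exact Solution

We now correct $B$ by small phase changes. To first order, these act as $\mathrm iB\circ\Phi$ with $\Phi$ real.

Let $\mathcal N$ be the space of matrices $W$ such that $u_i^HW=0$ and $Wv_i=0$ for all singular vector pairs $(u_i,v_i)$ of $B$ with $\lambda_i>\xi$. Then $\mathcal PW=0$ for $W\in\mathcal N$. The directions in $\mathcal N$ on which phase changes have little effect form the set
$$\mathcal K_\delta=\Big\{W\in\mathcal N:\ \|W\|\le1,\ \ \frac1{nm}\sum_e|\operatorname{Im}(\bar B_eW_e)|\le\delta\Big\}.$$
Its normalized Gaussian width is $\operatorname{wd}(\mathcal K_\delta)=\mathbb E_G\sup_{W\in\mathcal K_\delta}\langle W,G\rangle$, where $G$ is an independent standard Gaussian matrix.

### A. The Width of the Exceptional Set

**Lemma 7.** *For every $\omega>0$, there are $\delta\in(0,1/2)$ and $\eta_0\in(0,1/10)$ such that, for $\eta\le\eta_0$ and large $n$, the matrix of Proposition 1 satisfies $\mathbb E\operatorname{wd}(\mathcal K_\delta)\le\omega$.*

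*Proof:* Let $\mathcal S=\mathcal P/\varphi(\mathcal P)-I$. Let $\mathcal D$ be the centered local operator with blocks $D_b(B_e)$ from (4). Both operators have norm at most 1, and $sd\le q$ by (7) and (11). Put $Y=\sum_{j<J}(\mathcal S\mathcal D)^jG$.

We have $I-\mathcal S\mathcal D=(I+\mathcal D)-(I+\mathcal S)\mathcal D$, and $I+\mathcal S$ annihilates $\mathcal N$. Hence, for $W\in\mathcal K_\delta$,
$$\langle W,G\rangle=\langle(I+\mathcal D)W,Y\rangle+\langle W,(\mathcal S\mathcal D)^JG\rangle .$$
If $|B_e|\ge b$, entry $e$ of $(I+\mathcal D)W$ has modulus at most $2|\operatorname{Im}(\bar B_eW_e)|/b$. Let $\Omega$ be the set of entries with $|B_e|<b$ or $|Y_e|>K$. Then
$$\langle W,G\rangle\le2K\delta/b+2\|Y\circ\mathbf 1_\Omega\|+\|(\mathcal S\mathcal D)^JG\|.$$

By part 2) of Lemma 5, the last term has mean square at most $2q^J+o(1)$. Moreover, $\mathbb E|Y_e|^4\le8J^4$ and
$$\mathbb P\{e\in\Omega\}\le2J^2/K^2+\mathbb P\{a<2b\}+\eta^2/b^2 .$$
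The claim follows by choosing first $J$, then $K$ and $b$, and finally $\eta_0$ and $\delta$. ∎

### B. A Fixed-Point Argument

The next statement is deterministic.

**Lemma 8.** *There is $\omega=\omega(\varepsilon,\beta)>0$ such that, for every $\delta\in(0,1/2)$, some $\eta_1=\eta_1(\varepsilon,w,\delta)>0$ has the following property for large $n$. Suppose that $B$ satisfies (11) with $\xi\le\min(\eta_1^2,w/2)$, that $\|B\|\le10$, and that $\operatorname{wd}(\mathcal K_\delta)\le\omega$. Then every nonnegative $A'$ with $\|A'-|B|\|\le\eta_1$ has $\operatorname{rank}_\theta(A')\le(r+10\varepsilon)n$.*

*Proof:* Put $K=\varepsilon^{-1/2}$. By (1), $W-[W]_K$ has rank at most $\varepsilon n$ whenever $\|W\|\le1$.

*Step 1: Removing exceptional directions of high rank.* Let
$$\mathcal K'=\{W\in\mathcal K_\delta:\|[W]_K\|\ge1/2\}.$$
By Theorem 4(b), $\mathcal K'$ contains a $(\sqrt\varepsilon/4)$-net with at most $\exp(C\omega^2nm/\varepsilon)$ points.

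Let $\Pi=U^H\Pi_0U$, where $\Pi_0$ is a fixed orthogonal projection of rank $\lceil\varepsilon n\rceil$ and $U$ is a Haar unitary matrix. For a net point $W_0$, the function $U\mapsto\|\Pi_0U[W_0]_K\|_F$ is $K\sqrt m$-Lipschitz and has mean square at least $\varepsilon nm/4$. Theorem 4(c) shows that
$$\|\Pi W_0\|\ge\|\Pi[W_0]_K\|>\sqrt\varepsilon/4,$$
except with probability $2\exp(-c\varepsilon^2n^2)$. If $\omega$ is small, a union bound provides a projection $\Pi$ with $\Pi W\ne0$ for all $W\in\mathcal K'$.

Set $\mathcal N'=\{W\in\mathcal N:\Pi W=0\}$. Every $W\in\mathcal N'$ with $\|W\|=1$ then satisfies
$$\|W-[W]_K\|\ge\tfrac12\qquad\text{or}\qquad\frac1{nm}\sum_e|\operatorname{Im}(\bar B_eW_e)|>\delta. \tag{17}$$

*Step 2: A family of phase choices.* Let $\rho>0$ be small, and put $\eta_1=\rho^2$. Write $B=|B|\circ\Theta$, where the entries of $\Theta$ have modulus 1. For $W$ in the unit ball of $\mathcal N'$, define
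$$\Phi_e=\rho\operatorname{sat}\big(2\operatorname{Im}(\bar B_eW_e)/\delta\big),\qquad V(W)_e=A'_e\Theta_e\exp(\mathrm i\Phi_e),$$
where $\operatorname{sat}(x)=\max(-1,\min(1,x))$. Thus $|V(W)|=A'$ for every $W$.

Split the singular value decomposition as $B=M+M'+M''$, according to whether $\lambda_i\ge w$, $\xi<\lambda_i<w$, or $\lambda_i\le\xi$. By (11),
$$\operatorname{rank}M+\operatorname{rank}M'\le(r+\varepsilon)n,\qquad\operatorname{rank}M'\le2\varepsilon n .$$
Also, $\|M''\|\le\sqrt\xi\le\rho^2$. For $\rho\le1/7$, the matrix $E=V(W)-M-M'$ therefore satisfies
$$\|E-\mathrm iB\circ\Phi\|\le7\rho^2,\qquad\|E\|\le11\rho. \tag{18}$$
Let $\hat E=[E]_{11K\rho}$. By (1), $E-\hat E$ has rank at most $\varepsilon n$.

We use $2\times2$ block notation in the singular bases of $M$. The only nonzero block of $M$ is $M_{11}$, whose singular values are at least $\sqrt{wm}$. If $11K\rho\le\sqrt w/2$, the matrix
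$$S=\hat E_{21}(M_{11}+\hat E_{11})^{-1}\hat E_{12}$$
is well defined and continuous in $W$. We regard $S$ and $E_{22}$ as $n\times m$ matrices supported on the $(2,2)$ block. Then $\|S\|\le242K\rho^2/\sqrt w$.

The Schur complement formula gives $\operatorname{rank}(M+\hat E)=\operatorname{rank}M+\operatorname{rank}(\hat E_{22}-S)$. Passing from $\hat E$ to $E$, and from $\hat E_{22}$ to $E_{22}$, changes the respective ranks by at most $\varepsilon n$. Hence
$$\operatorname{rank}V(W)\le(r+3\varepsilon)n+\operatorname{rank}(E_{22}-S). \tag{19}$$

*Step 3: Choosing $W$.* Let $\operatorname{pr}$ be the orthogonal projection onto $\mathcal N'$, and define
$$\Psi(W)=\operatorname{pr}(E-S)+\rho\,(W-[W]_K).$$
Truncation does not enlarge row or column spaces, so $\Psi$ maps the unit ball of $\mathcal N'$ continuously into $\mathcal N'$. We have
$$\langle W,\mathrm iB\circ\Phi\rangle=\frac1{nm}\sum_e\operatorname{Im}(\bar B_eW_e)\,\Phi_e\ge\rho\Big(\frac1{nm}\sum_e|\operatorname{Im}(\bar B_eW_e)|-\frac\delta2\Big)_+$$
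and $\langle W,W-[W]_K\rangle\ge\|W-[W]_K\|^2$. For $\|W\|=1$, it follows from (17) and (18) that
$$\langle W,\Psi(W)\rangle\ge\rho\delta/2-(7+242K/\sqrt w)\rho^2 .$$
This is positive if $\rho=\rho(\varepsilon,w,\delta)$ is small. By Theorem 4(e), $\Psi$ has a zero $W$.

At this zero, $\operatorname{pr}(E_{22}-S)=-\rho(W-[W]_K)$ has rank at most $\varepsilon n$. On the $(2,2)$ block, $\operatorname{pr}$ multiplies from the left and from the right by orthogonal projections. Their coranks are at most $2\varepsilon n+\lceil\varepsilon n\rceil$ and $2\varepsilon n$, respectively. Thus $\operatorname{rank}(E_{22}-S)\le5\varepsilon n+\lceil\varepsilon n\rceil$, and (19) gives $\operatorname{rank}V(W)\le(r+10\varepsilon)n$ for large $n$. ∎

### C. Proof of Theorem 3

Take $w$ from Proposition 1 and $\omega$ from Lemma 8. Take $\delta$ and $\eta_0$ from Lemma 7, applied with $\omega/10$. Then take $\eta_1$ from Lemma 8, and apply Proposition 1 with $\eta=\min(\eta_0,\eta_1/14)$.

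Let $\tilde F$ be Lipschitz with $\mathbb E(\tilde F(y)-F(y))^2\le\eta^2$, and put $\tilde A_e=\tilde F(y_e)$. Let $\mathcal E$ be the set of data for which $B$ satisfies the hypotheses of Lemma 8 and $\||B|-\tilde A\|\le10\eta$. By Markov's inequality, $\mathbb P(\mathcal E)\ge1/2$ for large $n$.

By Theorem 4(a), except with probability $e^{-cn^2}$, there is a point of $\mathcal E$ whose matrix $\tilde A$ is within distance $\eta$ of the realized $\tilde A$. Let $B^\star$ be the value of $B$ at that point. By the law of large numbers, $\|A-\tilde A\|\le2\eta$ w.h.p. If $F$ is Lipschitz, we take $\tilde F=F$, and this last step is not needed.

On these events, every nonnegative $A'$ with $\|A'-A\|\le\eta$ satisfies $\|A'-|B^\star|\|\le14\eta\le\eta_1$. Lemma 8 gives $\operatorname{rank}_\theta(A')\le(r+10\varepsilon)n$. Since $r-r_\kappa$ and $\varepsilon$ can be taken arbitrarily small, the proof is complete. ∎

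## VII. Conclusions

We determined the phaseless rank of an i.i.d. Rayleigh matrix up to $o(n)$ and found that it agrees with the parameter count. The same value holds for almost every matrix near the all-ones matrix, up to an error $\varepsilon n$, where $\varepsilon$ tends to zero with the radius of the neighborhood. In particular, the gap in [2] between the two bounds on the smallest typical phaseless rank closes asymptotically at the lower bound.

We have not shown that Theorem 2 is tight for nonconstant entries, and for the Rayleigh law it is not. It remains open which laws attain the parameter count, and how large the $o(n)$ term is. Since the last step uses Brouwer's theorem, the proof also does not provide an efficient algorithm for finding exact phases.

## Appendix

**Theorem 4** (Standard tools; see [15]–[18])**.**

(a) *Let $g\sim\mathcal N(0,I_N)$. For Lipschitz $f$ and $p\ge1$, we have $\|f(g)-\mathbb Ef(g)\|_{L^p}\le C_p\|\,|\nabla f(g)|\,\|_{L^p}$. If $\mathbb P\{g\in\mathcal E\}\ge1/2$, then $\mathbb P\{\operatorname{dist}(g,\mathcal E)>t\}\le e^{-t^2/2}$.*

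(b) *(Sudakov) A $t$-separated subset of $\mathcal K\subset\mathbb R^N$ has at most $\exp\big(C(\mathbb E\sup_{x\in\mathcal K}x^Tg)^2/t^2\big)$ points.*

(c) *If $U$ is an $n\times n$ Haar unitary matrix and $f$ is 1-Lipschitz in Frobenius norm, then $\mathbb P\{|f(U)-\mathbb Ef(U)|>t\}\le2e^{-cnt^2}$.*

(d) *If $f:\mathbb R\to\mathbb R$ is 1-Lipschitz and $X,Y$ are Hermitian, then $\|f(X)-f(Y)\|_F\le\|X-Y\|_F$.*

(e) *(Brouwer) A continuous map $\Psi$ from the closed unit ball of $\mathbb R^N$ to $\mathbb R^N$ with $x^T\Psi(x)>0$ on the unit sphere has a zero.*

**Lemma 9.** *The function defined by $H(u^2/4)=2I_0(u)R'(u)$, where $R=I_1/I_0$, satisfies $H(0)=1$ and $H'(z)\ge-1/(2+3z)$ for all $z\ge0$.*

*Proof:* Put $z=u^2/4$, so that $I_0=\sum_jz^j/j!^2$. Since $R'=1-R/u-R^2$, we have
$$H=2(I_0^2-I_1^2-I_0I_1/u)/I_0 .$$
By the product formula [14, Eq. 10.31.3], the coefficients of $z^j$ in $I_0^2$, $I_1^2$, and $I_0I_1/u$ equal $(2j)!/j!^4$ times
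$$1,\qquad\frac j{j+1},\qquad\frac{2j+1}{2(j+1)^2},$$
respectively. Consequently,
$$H(z)=\frac{\sum_jt_jz^j/j!^2}{\sum_jz^j/j!^2},\qquad t_j=\frac1{(j+1)^2}\binom{2j}{j},$$
and differentiation gives
$$I_0^2\,H'(z)=\sum_{i>j\ge0}(i-j)(t_i-t_j)\frac{z^{i+j-1}}{i!^2\,j!^2}.$$

The sequence $t_j$ begins with $1,\frac12,\frac23,\frac54$ and is increasing for $j\ge1$. The only negative terms are thus those with $(i,j)=(1,0)$ and $(2,0)$, and they add up to $-\frac12(1+z/3)$. The claim now follows from $I_0^2\ge(1+z)^2\ge(1+z/3)(1+3z/2)$. ∎
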